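# Exact prefactors for classical-quantum channel simulation in purified distance

Claude

*Autonomous unpublished manuscript*

**Abstract.** Oufkir, Yao and Berta found the exponents of classical-quantum channel simulation in purified distance. They asked whether the strong converse exponent can be attained with a polynomial prefactor. We show that it can, for every channel and rate, and we identify the power of the blocklength $n$. Let $\alpha$ be the optimal sandwiched Rényi order and $\kappa=(1+j(\alpha-1))/2$. Above capacity, the squared error has prefactor $\Theta(n^{-\kappa})$. Below capacity, the fidelity has prefactor $\Theta(1)$ up to a threshold rate, and $\Theta(n^{-\kappa/\alpha})$ at all but finitely many higher rates. The index $j\in\{0,1,2\}$ receives one unit from non-commutativity and one from a quantum form of channel singularity. Our bounds hold for all channels. They match under a nondegeneracy condition that covers all channels with full-rank outputs, with pure outputs, or with two inputs. A new rounding scheme gives the same orders for entanglement assistance as for non-signaling assistance.

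## 1 Introduction

### 1.1 Motivation

By the quantum reverse Shannon theorem [2, 3], parties who share entanglement can simulate a channel with classical communication at any rate above its entanglement-assisted capacity. Li and Yao [4] found the error exponent in purified distance at rates close to capacity. For classical-quantum channels, Oufkir, Yao and Berta [1] obtained the error exponent and the strong converse exponent at all rates. Lin, Li and Li [5] recently extended the latter to all quantum channels.

These results leave a large gap at finite blocklength. Below capacity, the classical-quantum bounds of [1] differ by a factor $e^{O(n^{4/5}\log n)}$, and a polynomial factor is posed there as an open problem. Optimizing [5, Theorem 4.1] gives $e^{O(n^{2/3}\log^{1/3}n)}$. Above capacity, the prefactor in [1] grows with $n$, at a power proportional to the output dimension. Our aim is to reduce these gaps to a constant.

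Refinements of this kind are known for neighboring problems. Singular and nonsingular classical channels behave differently in coding [6] and in variable-length exact simulation [7]. Symmetric classical channels have been simulated with fine asymptotics at fixed total variation error [8]. Polynomial prefactors have been studied for constant composition codes [9], for quantum sphere packing [10] and for symmetric quantum hypothesis testing [11].

### 1.2 Overview of results

Let $W=\{W_x\}_{x\in\mathcal X}$ be a classical-quantum channel. With $\gamma=\frac{1-\alpha}{2\alpha}$, write
$$Q_\alpha(\rho\|\sigma)=\operatorname{Tr}(\sigma^\gamma\rho\sigma^\gamma)^\alpha,\qquad D_\alpha=\frac{\log Q_\alpha}{\alpha-1},\qquad I_\alpha=\min_\sigma\max_xD_\alpha(W_x\|\sigma).$$
A minimizing state is called a *center*, and $I_1$ is the capacity. Let $\epsilon_n$ be the optimal error for $W^{\otimes n}$ with $e^{nr}$ messages. By [1], $1-\epsilon_n=e^{-nE+o(n)}$ for $r<I_1$ and $\epsilon_n^2=e^{-nE+o(n)}$ for $I_1<r<I_\infty$, where
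$$E=E(r)=\begin{cases}\max_{1/2\le\alpha\le1}\frac{1-\alpha}{\alpha}(I_\alpha-r),&r<I_1,\\ \max_{\alpha\ge1}(\alpha-1)(r-I_\alpha),&I_1<r<I_\infty.\end{cases}$$
Let $r_c$ be the largest rate at which $\alpha=1/2$ attains the first maximum.

For $r\in(r_c,I_1)\cup(I_1,I_\infty)$, fix a maximizing $\alpha$ and a center $\sigma$ of that order. Define the *tight letters* and the *tilted states* by
$$T=\{x:D_\alpha(W_x\|\sigma)=I_\alpha\},\qquad \omega_x=\frac{(\sigma^\gamma W_x\sigma^\gamma)^\alpha}{Q_\alpha(W_x\|\sigma)}.\tag{1}$$
Let $\mathcal P$ consist of the distributions $P$ on $\{x\in T:\operatorname{supp}W_x\subseteq\operatorname{supp}\sigma\}$ such that
$$\sum_xP(x)\omega_x=\sigma,\qquad \sum_xP(x)D(\omega_x\|\sigma)=\begin{cases}r,&r<I_1,\\ r+E,&r>I_1.\end{cases}\tag{2}$$
These are the worst-case input distributions. They form a nonempty polytope (Lemma 10).

Put $c(P)=0$ if $[W_x,\sigma]=0$ for all $x\in\operatorname{supp}P$, and $c(P)=1$ otherwise. Call $S\subseteq\mathcal X$ *singular* if one Hermitian operator $Y$ satisfies
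$$Y\omega_x=\omega_x\log\omega_x\qquad\text{for all }x\in S.\tag{3}$$
Put $b(S)=1$ if $S$ is singular, and $b(S)=0$ otherwise. Finally, let $c_*=\min_{P\in\mathcal P}c(P)$ and
$$j_-=c_*+b(T),\qquad j_+=\min_{P\in\mathcal P}\big[c(P)+b(\operatorname{supp}P)\big],\qquad \kappa(j)=\frac{1+j(\alpha-1)}2 .$$
The symbols $\lesssim$, $\gtrsim$ and $\asymp$ denote bounds for large $n$, up to constants depending only on $W$ and $r$.

**Theorem 1.** *The following hold with non-signaling assistance and with entanglement assistance. For classical channels they also hold with shared randomness.*

*(a) There is $K=K(W)$ such that, for every $0<r<I_1$,*
$$n^{-K}e^{-nE}\lesssim1-\epsilon_n\le e^{-nE}.$$

*(b) For every $0<r<r_c$, we have $1-\epsilon_n\asymp e^{-nE}$.*

*(c) For all but finitely many $r\in(r_c,I_1)$,*
$$n^{-\kappa(j_-)/\alpha}e^{-nE}\lesssim1-\epsilon_n\lesssim n^{-\kappa(j_+)/\alpha}e^{-nE}.$$

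*(d) For every $r\in(I_1,I_\infty)$,*
$$n^{-\kappa(j_+)}e^{-nE}\lesssim\epsilon_n^2\lesssim n^{-\kappa(j_-)}e^{-nE}.$$

The upper bound in (a) and (b) is the converse of [1].

Subsets of singular sets are singular, so $j_-\le j_+\le j_-+1$. The two indices have a common value $j$ whenever $T$ is singular or some minimizer of $c$ has nonsingular support. In that case (c) and (d) determine the performance up to a constant factor. This covers three families.

- **Full-rank outputs.** If $\operatorname{supp}P$ were singular, (3) would make its tilted states all equal, hence equal to $\sigma$. This contradicts (2).
- **Pure outputs.** Here $T$ is singular, with $Y=0$.
- **Channels for which every $P\in\mathcal P$ has support $T$.** Since (2) excludes point masses, all two-input channels are of this kind.

| $j$ | Examples | Prefactor of $1-\epsilon_n$ in (c) | Prefactor of $\epsilon_n^2$ in (d) |
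|---|---|---|---|
| 0 | binary symmetric channel | $n^{-1/(2\alpha)}$ | $n^{-1/2}$ |
| 1 | two non-commuting full-rank states; binary erasure channel | $n^{-1/2}$ | $n^{-\alpha/2}$ |
| 2 | two non-commuting pure states | $n^{-1+1/(2\alpha)}$ | $n^{-\alpha+1/2}$ |

*Table 1: Exact prefactors. The value $j=2$ does not occur for classical channels.*

We use exponential tilting, as in the Bahadur–Rao theorem [12]. Pinching, the tool used in [1], loses powers of $n$. We instead apply smooth functions of the relative modular operator to a purification of the output. Such functions are averages of modular rotations, a device familiar from [13], and their Schatten norms are controlled by scalar characteristic functions. The grid of product states in Section 2.3 adapts an idea of Tomamichel and Tan [14], and the reweighting in the singular case has a classical counterpart in [6].

The rest of this section fixes the setting. Section 2 treats rates below capacity, Section 3 treats rates above it, and Section 4 lists open cases. The supporting lemmas are proved in the appendices.

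### 1.3 Problem formulation

The alphabet $\mathcal X$ is finite. The output space $B$ has dimension $d$ and is spanned by the supports of the $W_x$. Given $x$, Alice sends one of at most $M$ messages, and Bob outputs a state $\tau_x$. The error is $\max_x\sqrt{1-F(W_x,\tau_x)}$, where $F(\rho,\tau)=\|\sqrt\rho\sqrt\tau\|_1^2$. Its optimal value is $\epsilon^{\rm EA}(W,M)$ with shared entanglement and $\epsilon^{\rm SR}(W,M)$ with shared randomness. Both are at least the non-signaling value [1, 16], given by
$$1-\epsilon^{\rm NS}(W,M)^2=\max_{\nu\text{ state}}\ \min_x\ \max_{\tau\text{ state},\ \tau\le M\nu}F(W_x,\tau).\tag{4}$$
We use (4) for real $M\ge1$ and set $\epsilon^{\rm NS}=1$ for $M<1$. Let $F_n$ be the value of (4) for $W^{\otimes n}$ and $M=e^{nr}$. Then $F_n/2\le1-\epsilon_n^{\rm NS}\le F_n$.

### 1.4 Preliminaries

#### 1.4.1 Notation

We write $\langle X,Z\rangle=\operatorname{Tr}X^*Z$, and $\|\cdot\|_p$ is the Schatten norm. Logarithms are natural. Powers and logarithms of positive operators are taken on their supports. The notation $Z\prec\tau$ means $ZZ^*\le\tau$.

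Let $aa^*=\rho$. By Uhlmann's theorem, $F(\rho,ZZ^*)\ge|\langle a,Z\rangle|^2$, and every $\tau\ge0$ has a factorization $\tau=ZZ^*$ with $\langle a,Z\rangle=\sqrt{F(\rho,\tau)}$. The inequality remains true if $aa^*$ is the compression of $\rho$ to a subspace containing the range of $Z$.

#### 1.4.2 Information divergences

We parametrize orders by $s=2\gamma$, so that $\alpha=1/(1+s)$, and set
$$f_x(s,\sigma)=s\big(D_\alpha(W_x\|\sigma)-r\big),\qquad f_P=\sum_xP(x)f_x .$$
For $s\in[0,1]$ these functions are concave in $s$ and convex in $\sigma$ [17].

Formula (1) defines $\omega_x$ for every pair $(s,\sigma)$. If $\sigma$ is not invertible, we work on its support and compress the $W_x$ to it. For $\sigma>0$ the rank of $\omega_x$ is constant, so $f_x$ and the powers and logarithm of $\omega_x$ are smooth in $(s,\sigma)$. Differentiation gives
$$\partial_sf_x=D(\omega_x\|\sigma)-r,\qquad \mathrm d_\sigma\log Q_\alpha(W_x\|\sigma)=\alpha\operatorname{Tr}\big[\sigma^{-\gamma}\omega_x\sigma^{-\gamma}\,\mathrm d(\sigma^s)\big].\tag{5}$$
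As a function of $\sigma^s$, the trace of $\sigma$ has gradient proportional to $\sigma^{1-s}$. Hence, for $s\neq0$, the function $f_P(s,\cdot)$ is stationary among states at $\sigma$ exactly when $\sum_xP(x)\omega_x=\sigma$. This fixed-point equation appears in [18].

#### 1.4.3 The log-likelihood operator

Fix $(s,\sigma)$ and $x^n$, and put
$$\boldsymbol\sigma=\sigma^{\otimes n},\qquad \boldsymbol\omega=\bigotimes_i\omega_{x_i},\qquad Q=\prod_iQ_\alpha(W_{x_i}\|\sigma).$$
Let $\Pi$ be the support projection of $\boldsymbol\omega$. On operators with $X=X\Pi$, define the self-adjoint map
$$LX=X\log\boldsymbol\omega-(\log\boldsymbol\sigma)X,\qquad\text{so that}\qquad e^{zL}X=\boldsymbol\sigma^{-z}X\boldsymbol\omega^z.$$
Functions of $L$ act on a general $X$ through $X\Pi$. By (1),
$$a:=Q^{1/(2\alpha)}e^{\gamma L}\boldsymbol\omega^{1/2}\qquad\text{satisfies}\qquad aa^*=W_{x^n}:=\bigotimes_iW_{x_i}.\tag{6}$$

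We also regard $L$ as a random variable, with $\mathbb E\,h(L)=\langle\boldsymbol\omega^{1/2},h(L)\boldsymbol\omega^{1/2}\rangle$. This is the Nussbaum–Szkoła log-likelihood ratio [19]. It is a sum of independent terms with means $D(\omega_{x_i}\|\sigma)$.

For a function $h$, write $h_\ell=h(L-\ell)$. If $h(u)=\int\hat h(t)e^{itu}dt$, then
$$h_\ell X=\int\hat h(t)e^{-it\ell}\boldsymbol\sigma^{-it}X\boldsymbol\omega^{it}dt\ \prec\ \|\hat h\|_1\int|\hat h(t)|\,\boldsymbol\sigma^{-it}XX^*\boldsymbol\sigma^{it}dt,\tag{7}$$
by the operator Cauchy–Schwarz inequality. We reserve the letters
$$g(u)=e^{-u^2},\qquad \chi(u)=(1+e^u)^{-1}.$$
The function $\hat g$ is a probability density, and $e^{\lambda u}\chi(u)$ is a Schwartz function for $0<\lambda<1$.

Suppose now that $T$ is singular. By (3) and (2), $Y$ commutes with the tilted states of the tight letters and with the center. We restrict $Y$ to the support of the center. For a state $\sigma$ that commutes with $Y$, define
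$$\Lambda=\sum_i(Y-\log\sigma)_i,\qquad N_iX=X(\log\omega_{x_i})_i-Y_iX,\qquad N=\sum_iN_i,$$
where the subscript $i$ marks the tensor factor. The maps $N_i$ commute with $L$, and $\Lambda X=(L-N)X$.

At the optimal order and its center, $N_i$ annihilates all powers of $\boldsymbol\omega$ when $x_i\in T$. The law of $Y-\log\sigma$ in the state $\sigma$ is then the $P$-mixture of the single-letter laws of $L$, for any $P\in\mathcal P$. It has positive variance by Lemma 10. So for $\sigma$ at or near the center, Lemma 11 gives
$$\operatorname{Tr}\big[\boldsymbol\sigma\,\mathbf 1\{|\Lambda-\ell|\le1\}\big]\lesssim n^{-1/2}\quad\text{uniformly in }\ell.\tag{8}$$

## 2 Strong converse prefactor

In this section $0<r<I_1$. Put $G(s)=s(I_{1/(1+s)}-r)$, so that $E=\max_{[0,1]}G$.

Call $r\in(r_c,I_1)$ *regular* if $E$ is $C^2$ near $r$ and the centers of all orders near the maximizing order have the same support. All but finitely many rates are regular (Lemma 10).

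For every $s$ and small $t$ we have $G(s)\le E(r+t)+st$. At a regular rate this shows that the maximizer $s_*=-E'(r)\in(0,1)$ is unique. Taking $t$ to be a small multiple of $s_*-s$ also gives
$$E-G(s)\gtrsim(s-s_*)^2\qquad(0\le s\le1).\tag{9}$$

### 2.1 Converse for non-signaling assisted simulation

**Proposition 2.** *For $r_c<r<I_1$, we have $F_n\lesssim n^{-\kappa(j_+)/\alpha}e^{-nE}$.*

**Proof.** Use the optimal $(\alpha,\sigma)$. Let $P\in\mathcal P$ attain $j=j_+$, and draw $x^n$ from $P^{\otimes n}$. All letters are tight, so $Q^{1/\alpha}=e^{-nE-snr}$. An optimal solution of (4) gives a state $\nu$ and operators $Z\prec e^{nr}\nu$ with $\|Z\|_2=1$ and $\langle a,Z\rangle\ge\sqrt{F_n}$.

Set $\ell=nr+\frac{j-1}2\log n$ and decompose
$$a=Q^{1/(2\alpha)}e^{\gamma\ell}\big(h^-_\ell+h^+_\ell\big)\boldsymbol\omega^{1/2},\qquad h^-=e^{\gamma u}\chi,\quad h^+=e^{\gamma u}(1-\chi).$$
Lemma 11 gives $\mathbb E\|h^-_\ell\boldsymbol\omega^{1/2}\|_2\lesssim n^{-1/4}$. Choose $\theta$ with $\max\{\gamma,1/4\}<\theta<1/2$. Then $h^+e^{-\theta u}$ is Schwartz, and Lemma 14 gives $\mathbb E|\langle h^+_\ell\boldsymbol\omega^{1/2},Z\rangle|\lesssim n^{-1/4}$. Therefore
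$$F_n\lesssim Q^{1/\alpha}e^{s\ell}n^{-1/2}=n^{-1/2+s(j-1)/2}e^{-nE}=n^{-\kappa(j)/\alpha}e^{-nE}.\qquad\square$$

### 2.2 Achievability with a polynomial prefactor

Let $\Phi(x^n,\nu)$ be the inner maximum in (4) for $W^{\otimes n}$ and $M=e^{nr}$. A subnormalized $\tau\le M\nu$ can be increased to a state along the segment towards $M\nu$. Hence
$$\Phi(x^n,\nu)\ge\lambda^{-1}|\langle a,Z\rangle|^2\qquad\text{if }Z\prec\lambda e^{nr}\nu\text{ and }\|Z\|_2^2\le\lambda.\tag{10}$$
In particular, mixing $\nu$ equally with another state at most halves $\Phi$.

By Sion's minimax theorem,
$$E_P:=\max_{0\le s\le1}\inf_{\sigma>0}f_P(s,\sigma)=\inf_{\sigma>0}\max_{0\le s\le1}f_P(s,\sigma)\le E.$$
The second expression shows that $E_P$ is upper semicontinuous in $P$.

**Proposition 3.** *There are a constant $K=K(W)$ and states $\nu_0$ on $B^{\otimes n}$ such that $\Phi(x^n,\nu_0)\gtrsim n^{-K}e^{-nE_P}$ for every $x^n$, where $P$ is the type of $x^n$.*

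**Proof.** For each type, choose $\sigma\ge\mathbb 1/(nd)$ with $\max_sf_P(s,\sigma)\le E_P+O(1/n)$. This is done by mixing weight $1/n$ of the maximally mixed state into a near-minimizer. Let $\nu_0$ be the uniform mixture of the resulting states $\boldsymbol\sigma$, of which there are at most $(n+1)^{|\mathcal X|}$.

Let $s$ maximize $f_P(\cdot,\sigma)$ on $[0,1]$, and put $\mu=\mathbb EL$. By (5), optimality of $s$ gives $s(\mu-nr)=(\mu-nr)_+$, including at the endpoints.

The nonzero eigenvalues of $\sigma$ and of each $\omega_x$ are $\gtrsim1/n$, so the summands of $L$ are $O(\log n)$. By Lemma 11(i) and the pigeonhole principle, some $\ell=\mu+O(\log n)$ has $\Pr(|L-\ell|\le1)\gtrsim1/n$.

Put $m=\min\{e^{nr},e^\ell\}$ and
$$Z=\sqrt m\,g_\ell\boldsymbol\sigma^{1/2}=\sqrt m\,g_\ell e^{-L/2}\boldsymbol\omega^{1/2}.$$
Then $Z\prec m\boldsymbol\sigma$ by (7), and $\|Z\|_2^2\le\sup_ue^{-u}g(u)^2\le2$. Moreover,
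$$|\langle a,Z\rangle|^2=mQ^{1/\alpha}\big(\mathbb E[e^{(s-1)L/2}g(L-\ell)]\big)^2\gtrsim n^{-2}e^{-nf_P(s,\sigma)}e^{s(\ell-nr)-(\ell-nr)_+}.$$
The last factor is at least $n^{-O(1)}$. Now apply (10). $\square$

Call a type *hard* if $n(E-E_P)\le K\log n$. For all other types, $\nu_0$ already gives $\Phi\gtrsim e^{-nE}$. The next two proofs therefore need only one state that works for all hard types. By semicontinuity, every limit $P$ of hard types as $n\to\infty$ has $E_P=E$.

**Proposition 4.** *For $0<r<r_c$, we have $F_n\gtrsim e^{-nE}$.*

**Proof.** The definition of $r_c$ gives $E=I_{1/2}-r$ and $G(s)\le E-(1-s)(r_c-r)$. Thus $E_P=E$ implies $f_P(1,\cdot)\ge E$.

Let $\sigma_s$ be a center of order $1/(1+s)$, with $s<1$. Then $f_P(s,\sigma_s)\le G(s)$. For $P$ with $E_P=E$, concavity in $s$ and (5) now give
$$\sum_xP(x)D(\omega_x\|\sigma_s)\ge r_c .$$
Let $s\uparrow1$ along a sequence with $\sigma_s\to\sigma$. The limit is a center of order $1/2$. The relative entropies converge too, since the bound $\omega_x\le\sigma_s^{1-\alpha}/Q_\alpha(W_x\|\sigma_s)$ controls the contribution of small eigenvalues of $\sigma_s$.

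Use the pair $(1,\sigma)$ and put $\delta=(r_c-r)/2$. For large $n$, every hard type has $\mu=\mathbb EL\ge n(r+\delta)$. Take $h(u)=(1-|u|/(\delta n))_+$, for which $\hat h$ is a probability density, and set $Z=e^{nr/2}h_\mu\boldsymbol\sigma^{1/2}$. Then $Z\prec e^{nr}\boldsymbol\sigma$ and $\|Z\|_2^2=\mathbb E[e^{nr-L}h(L-\mu)^2]\le1$. Since $\mathbb E|L-\mu|=O(\sqrt n)$,
$$\langle a,Z\rangle=e^{nr/2}Q\,\mathbb Eh(L-\mu)\ge(1-o(1))e^{-nE/2}.\qquad\square$$

### 2.3 Achievability at regular rates

**Proposition 5.** *At a regular rate, $F_n\gtrsim n^{-\kappa(j_-)/\alpha}e^{-nE}$.*

**Proof.** Write $(s_*,\sigma_*)$ for the optimal pair, $b=b(T)$ and $j=j_-$. Work on $\operatorname{supp}\sigma_*$, with the $W_x$ compressed to it. Set $\ell=nr+\frac{j-1}2\log n$. Let $x^n$ have a hard type $P$, and let $k$ be the number of its letters outside $T$.

*Step 1: a nearby saddle point.* Let $\mathcal K$ be a small closed Hilbert–Schmidt ball of invertible states around $\sigma_*$. Centers are unique (Lemma 10), hence continuous in $s$. By regularity they lie in $\mathcal K$ for all $s$ in a closed interval $J\subset(0,1)$ around $s_*$.

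Let $(s_P,\sigma_P)$ be a saddle point of $f_P$ on $J\times\mathcal K$, and write its value as $E-\Delta/n$. By (9), the maximum defining $E_P$ is attained in $J$ for large $n$. Therefore $E_P\le E-\Delta/n\le G(s_P)$. This gives $0\le\Delta\le K\log n$ and, with $u=|s_P-s_*|$, the bound $nu^2\lesssim\Delta$.

Any limit $(P',\sigma')$ of the pairs $(P,\sigma_P)$ satisfies $f_{P'}(s_*,\sigma')=E_{P'}=E$. Lemmas 9 and 10 then give $P'\in\mathcal P$ and $\sigma'=\sigma_*$. So for large $n$ the saddle point is interior, and hence stationary.

Put $\delta=\|\sigma_P-\sigma_*\|_2$. Stationarity and Lemma 9(i) give, for some constant $c_1>0$,
$$E-c_1\frac kn\ \ge\ f_P(s_*,\sigma_*)\ \ge\ f_P(s_P,\sigma_*)-O(u^2+u\delta)\ \ge\ E-\frac\Delta n+c_1\delta^2-O(u^2+u\delta).$$
Consequently,
$$k+nu^2+n\delta^2\lesssim\Delta.\tag{11}$$

*Step 2: the dominating state.* Fix a full lattice in the space of traceless Hermitian operators. If $b=1$, use instead the subspace of those commuting with $Y$. Consider the states $\sigma_z=\sigma_*+z/\sqrt n\in\mathcal K$, with $z$ in the lattice.

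Some $\sigma_z$ lies within $O(n^{-1/2})$ of $\sigma_P$. This is clear for $b=0$. For $b=1$, let $\mathcal E$ be the pinching by $Y$. It fixes $W_x$ for $x\in T$, so $f_x(s_P,\mathcal E\sigma_P)\le f_x(s_P,\sigma_P)$ for these letters by data processing. The other $f_x$ are Lipschitz on $\mathcal K$. By Lemma 9(i),
$$\|\mathcal E\sigma_P-\sigma_P\|_2^2\lesssim f_P(s_P,\mathcal E\sigma_P)-f_P(s_P,\sigma_P)\lesssim\frac kn\|\mathcal E\sigma_P-\sigma_P\|_2 .$$
Thus $\mathcal E\sigma_P$ is within $O(\log n/n)$ of $\sigma_P$, which proves the claim. By (11), this lattice point has $\|z\|_2\lesssim1+\Delta$.

For integers $t\ge1$, put $R_{z,t}=\mathbb 1$ if $b=0$. If $b=1$, put $R_{z,t}=\mathbf 1\{|\Lambda-\ell|\le t\}$, with $\Lambda$ built from $\sigma_z$. Omitting zero projections, define the state
$$\nu\ \propto\ \sum_{z,t}(1+\|z\|_2)^{-d^2}\,t^{-2}\,\frac{R_{z,t}\sigma_z^{\otimes n}}{\operatorname{Tr}R_{z,t}\sigma_z^{\otimes n}} .$$
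The weights have bounded sum, and $\nu$ does not depend on $x^n$.

*Step 3: smoothing one band.* From now on, build $a$, $L$ and $\boldsymbol\omega$ from the pair $(s_P,\sigma_z)$. By stationarity,
$$nf_P(s_P,\sigma_z)=nE-\Delta+O(1),\qquad \mathbb EL=nr+O(\sqrt n).$$
Since $P$ is close to $\mathcal P$, Lemma 10 gives $\operatorname{Var}L\gtrsim n$. For the same reason, Lemma 13 applies with $c=c_*$.

Put $h=e^{s_Pu/2}g$, where $u$ now denotes the argument of $h$. Lemma 11 gives $\|h_\ell\boldsymbol\omega^{1/2}\|_2^2\asymp n^{-1/2}$. Since $|s_P-s_*|\log n\to0$,
$$\|g_\ell a\|_2^2\asymp e^{\Delta-nE}\,n^{-1/2+s_*(j-1)/2}.\tag{12}$$
Let $y=g_\ell a/\|g_\ell a\|_2$, which is the normalization of $h_\ell\boldsymbol\omega^{1/2}$. We have $\boldsymbol\sigma^{-1/4}h_\ell\boldsymbol\omega^{1/2}=e^{L/4}h_\ell\boldsymbol\omega^{1/4}$. Lemma 13 with $\beta=2$ therefore gives
$$\|\boldsymbol\sigma^{-1/4}y\|_4^4\lesssim e^\ell n^{(1-c_*)/2}=e^{nr}n^{b/2}.$$
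By Lemma 12, there is $Z\prec m\boldsymbol\sigma$ with $m\lesssim e^{nr}n^{b/2}$ and $\|y-Z\|_2\le1/4$.

*Step 4: localization.* We claim that $R=R_{z,t}$ satisfies $\|y-Ry\|_2\le1/4$ for some $t\lesssim1+\Delta$. Only $b=1$ needs proof.

In the vector $\boldsymbol\omega^{1/2}$, the commuting maps $L$ and $N$ have a joint law, which is a sum of $n$ independent pairs. For $x_i=x\in T$,
$$\mathbb EN_i^2=\|\omega_x^{1/2}\log\omega_x-Y\omega_x^{1/2}\|_2^2,\qquad \mathbb EN_i=\operatorname{Tr}\omega_x(\log\omega_x-Y).$$
Both quantities vanish at $(s_*,\sigma_*)$, together with their first derivatives. For $\mathbb EN_i^2$ this is immediate from (3). The derivative of $\mathbb EN_i$ is $\operatorname{Tr}[\mathrm d\omega_x(\log\omega_x-Y)]$. At $(s_*,\sigma_*)$, the operator $\log\omega_x-Y$ is supported on $\ker\omega_x$, and the compression of $\mathrm d\omega_x$ to this kernel is zero because the rank is constant.

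By (11), both quantities are therefore $O((1+\Delta)/n)$. The remaining $k\lesssim\Delta$ terms $N_i$ are bounded. So the sum of the $N_i$ over any set of positions has second moment $O((1+\Delta)^2)$.

Split the positions into two sets, each contributing variance $\gtrsim n$ to $L$, and write $N=N'+N''$ accordingly. Condition on the first set and apply Lemma 11(ii) to the second. This gives
$$\mathbb E[h(L-\ell)^2N'^2]\lesssim n^{-1/2}(1+\Delta)^2,$$
and the same holds for $N''$. Hence
$$\|(\Lambda-\ell)y\|_2\le\|(L-\ell)y\|_2+\|Ny\|_2\lesssim1+\Delta.$$
Chebyshev's inequality proves the claim.

*Step 5: conclusion.* Put $Z'=g_\ell(RZ)$. Since $\|y-RZ\|_2\le1/2$, we have $\|Z'\|_2\le3/2$ and
$$|\langle a,Z'\rangle|=|\langle g_\ell a,RZ\rangle|\ge\tfrac12\|g_\ell a\|_2 .$$
The projection $R$ commutes with $\boldsymbol\sigma$, so (7) gives $Z'\prec mR\boldsymbol\sigma$. By (8), $\operatorname{Tr}R\boldsymbol\sigma\lesssim tn^{-b/2}$. Thus $Z'\prec\lambda e^{nr}\nu$ with $\lambda\lesssim(1+\Delta)^{d^2+3}$. The factor $e^\Delta$ in (12) absorbs $\lambda$, and (10) completes the proof. $\square$

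### 2.4 Entanglement-assisted simulation

We recall the rejection sampling step of [15]. Suppose that $\tau\le m\nu$, that Bob holds $\nu$, and that Alice holds a purification. She can perform a measurement that succeeds with probability $1/m$ and, on success, leaves Bob with $\tau$. For a classical channel, dephasing lets us take $\tau$ and $\nu$ diagonal, and a shared sample of $\nu$ then suffices.

Apply this to an optimal solution of (4), with $\lfloor M\rfloor$ independent copies. Alice sends the index of her first success. She succeeds with probability at least $1-e^{-1/2}$, so the fidelity is at least $(1-e^{-1/2})F_n$. With Propositions 2–5 and the converse of [1], this proves Theorem 1(a)–(c).

## 3 Error prefactor

In this section $I_1<r<I_\infty$. The optimal pair $(\alpha,\sigma)$ has $\alpha>1$ and $\sigma>0$.

### 3.1 Non-signaling assisted simulation

Put $\bar Q=e^{n(\alpha-1)I_\alpha}$. Given $m>0$ and an index $j$, define $\ell$ and $\eta$ by $e^\ell=(mn^{j/2})^\alpha/\bar Q$ and
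$$\eta^2=n^{-1/2}\bar Q^{1/\alpha}e^{2\gamma\ell}=me^{-\ell}n^{(j-1)/2}=(e^{nr}/m)^{\alpha-1}n^{-\kappa(j)}e^{-nE}.\tag{13}$$

**Proposition 6.** *There is a constant $K'$ such that, uniformly in $0<M\le e^{nr}$,*
$$\epsilon^{\rm NS}(W^{\otimes n},M)^2\lesssim(e^{nr}/M)^{K'}n^{-\kappa(j_-)}e^{-nE}.$$

**Proof.** Suppose that $Z\prec m\nu$ and $\|a-Z\|_2\le1/2$. Then $\tau=ZZ^*/\|Z\|_2^2$ satisfies $\tau\le4m\nu$ and $1-F(W_{x^n},\tau)\le\|a-Z\|_2^2$. If instead $\|a-Z\|_2>1/2$, any squared error is at most $4\|a-Z\|_2^2$. So it suffices to approximate every $a$ by some $Z\prec m\nu$, where $\nu$ ranges over a bounded number of states. We then mix these states and take $m$ to be a fixed fraction of $M$.

Choose an open neighborhood $\mathcal U$ of $\mathcal P$ so small that Lemma 13 applies, with $c=c_*$, to all types in $\mathcal U$.

*Types outside $\mathcal U$.* For $P\notin\mathcal P$, consider the function
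$$(\alpha',\sigma')\mapsto(\alpha'-1)\Big(\sum_xP(x)D_{\alpha'}(W_x\|\sigma')-r\Big).$$
At $(\alpha,\sigma)$ it is either below $-E$, or equal to $-E$ and not stationary (Lemma 10). It therefore takes a value below $-E$. By compactness, there are finitely many pairs $(\alpha',\sigma')$ and a constant $c_1>0$ such that each $P\notin\mathcal U$ has a value at most $-E-c_1$ at one of them. Lemma 12, applied with $\beta=\alpha'$ and $\nu=\sigma'^{\otimes n}$, gives
$$\|a-Z\|_2^2\lesssim(e^{nr}/m)^{\alpha'-1}e^{-n(E+c_1)}.$$

*Types in $\mathcal U$.* Use (13) with $j=j_-$, and put $b=b(T)$. If $x^n$ has $k$ letters outside $T$, then $Q\le\bar Qe^{-c_2k}$ for a constant $c_2>0$. The function $e^{\gamma u}(1-\chi)$ is Schwartz, so Lemma 11 gives $\|a-\chi_\ell a\|_2\lesssim\eta$.

It remains to approximate $\chi_\ell a$. Let $\beta=2\alpha$ and $\gamma'=\frac{1-\beta}{2\beta}$. Then $h=e^{(\gamma-\gamma')u}\chi$ is Schwartz, and
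$$\boldsymbol\sigma^{\gamma'}\chi_\ell a=Q^{1/(2\alpha)}e^{(\gamma-\gamma')\ell}X,\qquad X=h_\ell\boldsymbol\omega^{1/(2\beta)}.$$
Lemma 13 and (13) give
$$\|\boldsymbol\sigma^{\gamma'}\chi_\ell a\|_{2\beta}^{2\beta}\lesssim e^{-2c_2k}\eta^2\big(\eta^2e^\ell n^{(1-c_*)/2}\big)^{\beta-1}=e^{-2c_2k}\eta^2(mn^{b/2})^{\beta-1}.\tag{14}$$

If $b=0$, take $\nu=\boldsymbol\sigma$. If $b=1$, take $\nu=w^{-1}\boldsymbol\sigma|\Lambda-\ell+i|^{1/\gamma'}$, where $w$ is the normalization. Since $1/\gamma'<-2$, (8) gives $w\lesssim n^{-1/2}$. All but $k$ of the summands of $N$ annihilate $X$, and each summand is bounded on every Schatten class. Hence
$$\|(\Lambda-\ell+i)X\|_{2\beta}\le\|(L-\ell+i)X\|_{2\beta}+O(k)\|X\|_{2\beta}.$$
Lemma 13 applies to both terms. Replacing $\boldsymbol\sigma$ by $\nu$ on the left of (14) thus multiplies the bound by $O(w^{\beta-1}(1+k)^{2\beta})$.

In both cases, $\|\nu^{\gamma'}\chi_\ell a\|_{2\beta}^{2\beta}\lesssim\eta^2m^{\beta-1}$. Lemma 12 now supplies $Z\prec m\nu$ with $\|\chi_\ell a-Z\|_2\lesssim\eta$. $\square$

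**Proposition 7.** *We have $\epsilon^{\rm NS}(W^{\otimes n},e^{nr})^2\gtrsim n^{-\kappa(j_+)}e^{-nE}$.*

**Proof.** Write $\epsilon$ for this error and $M=e^{nr}$. Let $P\in\mathcal P$ attain $j=j_+$, and draw $x^n$ from $P^{\otimes n}$, so that $Q=\bar Q$. An optimal solution of (4) gives $Z\prec M\nu$ with $\|a-Z\|_2^2\le2\epsilon^2$.

Use (13) with $m=M/\delta$, for a small constant $\delta>0$. Then $\ell=n(r+E)+O(\log n)$. By (2), this is within $\sqrt n$ of $\mathbb EL$ for large $n$. Put $y=g_\ell\boldsymbol\omega^{1/2}$. Lemma 11 gives, with constants independent of $\delta$,
$$\mathbb E\langle y,g_\ell a\rangle\gtrsim n^{-1/4}\eta,\qquad \mathbb E\|y\|_2^2\lesssim n^{-1/2},\qquad \mathbb E\|g_\ell a\|_2^2\lesssim\eta^2 .$$
By (7), $g_\ell Z\prec M\bar\nu$, where the state $\bar\nu=\int\hat g(t)\boldsymbol\sigma^{-it}\nu\boldsymbol\sigma^{it}dt$ does not depend on $x^n$. Also $\|g_\ell a-g_\ell Z\|_2\le\sqrt2\,\epsilon$, so $\mathbb E\|g_\ell Z\|_2^2\lesssim(\eta+\epsilon)^2$.

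Write $g_\ell a=(g_\ell a-g_\ell Z)+g_\ell Z$. Bound the overlap of $y$ with the first term by Cauchy–Schwarz, and with the second by Lemma 14 with $\theta=1/4$. This yields
$$\eta\lesssim\epsilon+(\eta+\epsilon)^{1/2}(\delta\eta^2)^{1/4}\le\epsilon+\delta^{1/4}(\eta+\epsilon).$$
For small enough $\delta$ we conclude that $\epsilon\gtrsim\eta$. $\square$

### 3.2 Entanglement-assisted simulation

The rounding in [1, 15] needs of order $n$ times more messages to make its failure probability exponentially small. That would cost a factor $n^{\alpha-1}$ here. To avoid this loss, we let Alice fall back on a cheaper approximation after each round of failures.

**Lemma 8.** *Let $\mathcal A={\rm EA}$, or let $\mathcal A={\rm SR}$ with $W$ classical. For every $M\ge1$,*
$$\epsilon^{\mathcal A}(W,M)^2\le\sum_{i\ge1}e^{1-2^{i-1}}\epsilon^{\rm NS}(W,4^{-i}M)^2 .$$

**Proof.** For each $i\ge1$ with $m_i=4^{-i}M\ge1$, take an optimal solution $\tau_x^{(i)}\le m_i\nu^{(i)}$ of (4). Stage $i$ consists of $\lfloor2^{-i}M\rfloor$ rejection sampling trials for $\tau_x^{(i)}$, as in Section 2.4. There are at most $M$ trials in total.

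Alice runs the stages in order. She sends the index of her first success, or any index if all trials fail. Bob outputs the corresponding register.

Stage $i$ fails with probability at most $\exp(-\lfloor2^{-i}M\rfloor/m_i)\le e^{-2^{i-1}}$. So all stages before $i$ fail with probability at most $e^{1-2^{i-1}}$. The claim follows from concavity of $F(W_x,\cdot)$. Failure of all stages is covered by the first term with $m_i<1$, in which $\epsilon^{\rm NS}=1$. $\square$

The series $\sum_ie^{1-2^{i-1}}4^{K'i}$ converges. Inserting Proposition 6 into Lemma 8 therefore gives the upper bound in Theorem 1(d). Proposition 7 gives the lower bound.

## 4 Conclusion

Polynomial prefactors suffice for every classical-quantum channel, which answers the question of [1]. When $j_-=j_+$, Theorem 1 gives the exact power of $n$. Non-commutativity and singularity are each worth a factor $\sqrt n$ in the number of messages.

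Two cases are not settled to constant order. At finitely many rates below capacity, including $r_c$, we have only polynomial bounds. If $T$ is nonsingular but every minimizer of $c$ has singular support, our two bounds differ by one step of $j$. Limiting constants, and prefactors for fully quantum channels, also remain open.

## Appendix A: Lemmas on the optimizers

**Lemma 9.** *Let $0<s<1$ and let $P$ be a distribution on $\mathcal X$.*

*(i) Suppose that $\sigma>0$ and $\sum_xP(x)\omega_x=\sigma$. Then every state $\sigma'$ satisfies*
$$f_P(s,\sigma')-f_P(s,\sigma)\ge\min\{s,1-s\}\,\|\sqrt{\sigma'}-\sqrt\sigma\|_2^2\ge\tfrac14\min\{s,1-s\}\,\|\sigma'-\sigma\|_2^2 .$$
*Here the $W_x$ need not be normalized.*

*(ii) The function $f_P(s,\cdot)$ has a unique minimizer $\sigma$. It satisfies $\sum_xP(x)\omega_x=\sigma$, and its support is $B_P=\operatorname{supp}\sum_xP(x)W_x$.*

**Proof.** (i) By (6) and Hölder's inequality,
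$$e^{f_x(s,\sigma)-f_x(s,\sigma')}=\|\sigma'^\gamma\sigma^{-\gamma}\omega_x^{1/2}\omega_x^\gamma\|_{2\alpha}^2\le\operatorname{Tr}[\sigma'^s\sigma^{-\gamma}\omega_x\sigma^{-\gamma}].$$
By Jensen's inequality, the difference in (i) is at least $-\log\operatorname{Tr}\sigma'^s\sigma^{1-s}\ge1-\operatorname{Tr}\sigma'^s\sigma^{1-s}$. The last expression is nonnegative and concave in $s$. At $s=1/2$ it equals $\frac12\|\sqrt{\sigma'}-\sqrt\sigma\|_2^2$, and (i) follows.

(ii) We have $f_x=-\log\|W_x^{1/2}\sigma^sW_x^{1/2}\|_\alpha-sr$, and $\|\cdot\|_\alpha$ is superadditive on positive operators for $\alpha<1$. Suppose that $B_P\not\subseteq\operatorname{supp}\sigma$. Moving a small weight $t$ uniformly onto $\ker\sigma$ lowers some $f_x$ with $P(x)>0$ by at least order $t^s$. It raises each of the others by at most $O(t)$. So a minimizer has $\operatorname{supp}\sigma\supseteq B_P$.

Stationarity on $\operatorname{supp}\sigma$ gives $\sigma=\sum_xP(x)\omega_x$, whose support is $\sigma^\gamma B_P$. Comparing dimensions gives $\operatorname{supp}\sigma=B_P$. Uniqueness follows from (i), applied on $B_P$. $\square$

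**Lemma 10.**

*(i) Centers of order $\alpha\in(1/2,1)$ are unique. For $r\in(r_c,I_1)$, the set $\mathcal P$ is nonempty. At a regular rate it contains every $P$ with $E_P=E$.*

*(ii) For $r\in(I_1,I_\infty)$, the set $\mathcal P$ is nonempty. It consists of the distributions $P$ on $T$ for which $(\alpha-1)(\sum_xP(x)D_\alpha(W_x\|\sigma)-r)$ is stationary at the optimal pair.*

*(iii) Every $P\in\mathcal P$ gives positive weight to a letter whose single-letter law of $L$ has positive variance.*

*(iv) All but finitely many $r\in(r_c,I_1)$ are regular.*

**Proof.** (i) Fix $s\in(0,1)$. By the minimax theorem, some $P$ has $\min_\sigma f_P(s,\sigma)=G(s)$. For any such $P$ and any center $\sigma$, we have $f_x(s,\sigma)\le G(s)$ for all $x$. Hence $P$ is supported on tight letters, and $\sigma$ is the unique minimizer from Lemma 9(ii).

Suppose that $s$ maximizes $G$. Then it also maximizes $s'\mapsto\min_\sigma f_P(s',\sigma)$. The minimizer is unique and is invertible on $B_P$. By Danskin's theorem, the derivative of this function at $s$ is $\partial_sf_P(s,\sigma)$, which must vanish. By (5), $P\in\mathcal P$. At a regular rate the maximizer $s$ is unique, so every $P$ with $E_P=E$ is of this kind.

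(ii) The optimal pair is an interior minimizer of $\max_x(\alpha-1)(D_\alpha(W_x\|\sigma)-r)$. So some convex combination of the active functions is stationary there. For $P$ on $T$, this combination is $-f_P/(1+s)$ and has value $-E$. By (5), its stationarity is equivalent to (2).

(iii) Suppose that $L$ is constant for a letter $x\in\operatorname{supp}P$. Then $\omega_x^{1/2}$ is an eigenvector of $L$. By (6), $W_x=\omega_x$ and $D_\alpha(W_x\|\sigma)=D(\omega_x\|\sigma)$. If this held on all of $\operatorname{supp}P$, then (2) would give $I_\alpha=r$ below capacity and $I_\alpha=r+E$ above it. Both contradict $E>0$.

(iv) Through spectral decompositions, $E$ and the center map are definable in the real exponential field, which is o-minimal [20]. In such a structure, definable subsets of $\mathbb R$ are finite unions of points and intervals, and definable functions of one variable are $C^2$ outside a finite set [21].

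The support of the center takes only finitely many values $B_P$. It is therefore locally constant outside finitely many orders. Each order is optimal for at most one rate, because the distribution $P$ in (i) can be chosen independently of $r$, and then (2) determines $r$. $\square$

## Appendix B: Berry–Esseen approximations

**Lemma 11.** *Let $L$ be a sum of $n$ independent random variables, each bounded in absolute value by $A$. Let $\mu$ and $v^2$ be its mean and variance.*

*(i) For every $K_1\geq 0$ there is $K_2$ such that $|\ell-\mu|\le K_1v$ implies $\Pr(|L-\ell|\le K_2A)\ge1/(2\sqrt n)$.*

*(ii) Suppose that $A\lesssim1$, $v^2\gtrsim n$ and $|h(u)|\lesssim(1+u^2)^{-1}$. Then $\mathbb E|h(L-\ell)|\lesssim n^{-1/2}$, uniformly in $\ell$. If moreover $h$ is positive and continuous and $\ell=\mu+O(\sqrt n)$, then $\mathbb Eh(L-\ell)\asymp n^{-1/2}$.*

**Proof.** By the Berry–Esseen theorem, the probability of an interval differs from its Gaussian value by $O(A/v)$.

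(i) If $K_2A\ge(K_1+2)v$, Chebyshev's inequality gives probability at least $3/4$. Otherwise the interval lies within $(2K_1+2)v$ of $\mu$. Its Gaussian probability is then at least $K_2A/v$ times a constant depending only on $K_1$. For large $K_2$, the true probability is at least $A/v\ge n^{-1/2}$.

(ii) Each unit interval has probability $O(n^{-1/2})$. Summing over these intervals gives the upper bound, and (i) gives the lower bound. $\square$

## Appendix C: Bounds on Schatten norms

The first lemma is a form of the known Rényi bound on the smooth max-relative entropy (see [22]).

**Lemma 12.** *Let $\beta>1$, $m>0$, and let $\nu>0$ be a state. For every operator $X$ there is $Z\prec m\nu$ with*
$$\|X-Z\|_2^2\le C_\beta\,m^{1-\beta}\big\|\nu^{\frac{1-\beta}{2\beta}}X\big\|_{2\beta}^{2\beta},$$
*where $C_\beta$ depends only on $\beta$.*

**Proof.** Assume $X\ne0$, and apply Section 1.4.3 to the pair $(XX^*,\nu)$ at order $\beta$. Then $\gamma=\frac{1-\beta}{2\beta}$ and $Q=\|\nu^\gamma X\|_{2\beta}^{2\beta}$. After multiplying by a unitary on the right, we may assume $X=a$.

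Take $Z=\chi_\ell a=(Qe^\ell)^{1/(2\beta)}h_\ell\nu^{1/2}$, where $h=e^{u/(2\beta)}\chi$. By (7), $Z\prec\|\hat h\|_1^2(Qe^\ell)^{1/\beta}\nu$. Since $e^{\gamma u}(1-\chi)\le1$, we also have $\|a-Z\|_2^2\le Q^{1/\beta}e^{2\gamma\ell}$. Choosing $e^\ell=(m/\|\hat h\|_1^2)^\beta/Q$ proves the claim. $\square$

The remaining lemmas use two inequalities. The first is log-convexity of weighted Schatten norms [23], extended to non-invertible states by continuity. For a state $\xi$, an operator $A$ and $1\le p\le q$,
$$\|\xi^{\frac1{2q}}A\xi^{\frac1{2q}}\|_q^q\le\|A\|_\infty^{q-p}\,\|\xi^{\frac1{2p}}A\xi^{\frac1{2p}}\|_p^p.\tag{15}$$

For the second, let $\varphi(t)=\sum_lp_l\cos(\lambda_lt)\ge0$, where $(p_l)$ is a probability vector with $p_1\gtrsim1$ and $|\lambda_1|\gtrsim1$. For a Schwartz function $h$ and $n'\gtrsim n$,
$$\iint|\hat h(t)\hat h(t')|\,\varphi(t-t')^{n'}dt\,dt'\lesssim n^{-1/2}.\tag{16}$$
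Indeed, $\varphi(t)^{n'}\le e^{-n'p_1(1-\cos\lambda_1t)}$, whose integral over any unit interval is $O(n^{-1/2})$.

**Lemma 13.** *Let $\beta\ge2$, let $h$ be a Schwartz function, and suppose that $\operatorname{Var}L\gtrsim n$. Then*
$$\|h_\ell\boldsymbol\omega^{1/(2\beta)}\|_{2\beta}^{2\beta}\lesssim n^{-1/2-c(\beta-1)/2}$$
*holds with $c=0$. It holds with $c=1$ if $\|[\omega_{x_i},\sigma]\|_2\gtrsim1$ at $\gtrsim n$ positions. The constants are uniform in $\ell$, in $(\alpha,\sigma)$ over compact sets with $\sigma>0$, and in $h$ over bounded sets of Schwartz functions.*

**Proof.** Put $A=h_\ell\mathbb 1$. By (7), $\|A\|_\infty\le\|\hat h\|_1$ and $h_\ell\boldsymbol\omega^z=A\boldsymbol\omega^z$. Apply (15) to $A^*A$, with $p=1$ and $q=\beta$. The resulting bound is $\|A\|_\infty^{2\beta-2}\,\mathbb E|h(L-\ell)|^2\lesssim n^{-1/2}$. This proves the case $c=0$.

For $c=1$, expand $A^*A$ by (7). The triangle inequality and (15) with $p=2$ give
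$$\|h_\ell\boldsymbol\omega^{\frac1{2\beta}}\|_{2\beta}^2\le\iint|\hat h(t)\hat h(t')|\,\|\boldsymbol\omega^{\frac1{2\beta}}\boldsymbol\sigma^{i(t-t')}\boldsymbol\omega^{\frac1{2\beta}}\|_\beta\,dt\,dt'\le\iint|\hat h(t)\hat h(t')|\prod_i\varphi_{x_i}(t-t')^{1/\beta}dt\,dt'.$$
Here, with the spectral decomposition $\sigma=\sum_l\sigma_l\Pi_l$,
$$\varphi_x(t)=\|\omega_x^{1/4}\sigma^{it}\omega_x^{1/4}\|_2^2=\sum_{l,l'}\|\Pi_l\omega_x^{1/2}\Pi_{l'}\|_2^2\cos\Big(t\log\frac{\sigma_l}{\sigma_{l'}}\Big).$$
The weights sum to one. If $\|[\omega_x,\sigma]\|_2\gtrsim1$, then some term has both weight and absolute frequency $\gtrsim1$. By (16), the double integral is $O(n^{-1/2})$. Raising this to the power $\beta$ completes the proof. $\square$

**Lemma 14.** *Use the optimal $(\alpha,\sigma)$. Let $P\in\mathcal P$ and $j=c(P)+b(\operatorname{supp}P)$, and draw $x^n$ from $P^{\otimes n}$. Let $1/4\le\theta<1/2$, and suppose that $h(u)e^{-\theta u}$ is a Schwartz function. Let $\nu$ be a state, and let the operators $Z=Z_{x^n}$ satisfy $Z\prec M\nu$ and $\mathbb E\|Z\|_2^2\le\zeta^2$. Then, uniformly in $\ell$, $M$, $\nu$ and $\zeta$,*
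$$\mathbb E|\langle h_\ell\boldsymbol\omega^{1/2},Z\rangle|\lesssim n^{-1/4}\zeta^{1-2\theta}\big(Me^{-\ell}n^{(j-1)/2}\big)^\theta .$$

**Proof.** Write $c=c(P)$, $b=b(\operatorname{supp}P)$ and $y=h_\ell\boldsymbol\omega^{1/2}$. We factor $y=e^{-\theta\ell}\boldsymbol\sigma^{-\theta}vw$, with $v=\psi_\ell\boldsymbol\omega^{1/2}$, as follows.

- If $c=1$, take $\psi=he^{-\theta u}$ and $w=\boldsymbol\omega^\theta$.
- If $c=0$, then $\boldsymbol\omega$ commutes with $\boldsymbol\sigma$. Take $\psi=(1+u^2)he^{-\theta u}$ and $w=(1+(L-\ell)^2)^{-1}\boldsymbol\omega^\theta$.

In both cases, Lemmas 10(iii) and 11 give $\mathbb E\|w\|_{1/\theta}^{1/\theta}\lesssim n^{(c-1)/2}$.

Let $\tau=ZZ^*$. Operator monotonicity gives $\tau^{2\theta}\le(M\nu)^{2\theta}$. By Hölder's inequality for Schatten norms,
$$|\langle y,Z\rangle|\le\|\tau^{1/2-\theta}\tau^\theta y\|_1\le(Me^{-\ell})^\theta\,\|Z\|_2^{1-2\theta}\,\|\nu^\theta\boldsymbol\sigma^{-\theta}v\|_2\,\|w\|_{1/\theta}.$$
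Take expectations, using Hölder's inequality with exponents $\frac2{1-2\theta}$, $2$ and $\frac1\theta$. It remains to show that
$$\mathbb E\|\nu^\theta\boldsymbol\sigma^{-\theta}v\|_2^2\lesssim n^{-1/2+b\theta}.\tag{17}$$

Put $q=1/(1-2\theta)\ge2$ and $\Gamma=\boldsymbol\sigma^{-1/2}\mathbb E[vv^*]\boldsymbol\sigma^{-1/2}$. The left side of (17) equals $\operatorname{Tr}[\nu^{2\theta}\boldsymbol\sigma^{\frac1{2q}}\Gamma\boldsymbol\sigma^{\frac1{2q}}]$, which is at most $\|\boldsymbol\sigma^{\frac1{2q}}\Gamma\boldsymbol\sigma^{\frac1{2q}}\|_q$. By (7),
$$\Gamma=\iint\hat\psi(t)\overline{\hat\psi(t')}\,e^{-i(t-t')\ell}\boldsymbol\sigma^{-it}S_{t-t'}^{\otimes n}\boldsymbol\sigma^{it'}dt\,dt',\qquad S_t=\sum_xP(x)\,\sigma^{-1/2}\omega_x^{1+it}\sigma^{-1/2}.$$
By (2), the operators $\sqrt{P(x)}\,\omega_x^{1/2}\sigma^{-1/2}$ are the blocks of an isometry on $\operatorname{supp}\sigma$. Hence $\|S_t\|_\infty\le1$ and $\|\Gamma\|_\infty\lesssim1$. Also $\operatorname{Tr}\boldsymbol\sigma\Gamma=\mathbb E|\psi(L-\ell)|^2\lesssim n^{-1/2}$. Inequality (15) with $p=1$ now gives the bound $n^{-1/(2q)}=n^{-1/2+\theta}$. This is (17) for $b=1$.

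For $b=0$, the triangle inequality and (15) with $p=2$ give
$$\|\boldsymbol\sigma^{\frac1{2q}}\Gamma\boldsymbol\sigma^{\frac1{2q}}\|_q\le\iint|\hat\psi(t)\hat\psi(t')|\,\varphi(t-t')^{n/q}dt\,dt',\qquad\varphi(t)=\|\sigma^{1/4}S_t\sigma^{1/4}\|_2^2 .$$
For $\lambda>0$, let $\Omega_\lambda=\lambda\sum_xP(x)\mathbf 1\{\omega_x=\lambda\}$. Then $\sum_\lambda\Omega_\lambda=\sigma$ and
$$\varphi(t)=\sum_{\lambda,\lambda'}\operatorname{Tr}\big[\sigma^{-1/2}\Omega_\lambda\sigma^{-1/2}\Omega_{\lambda'}\big]\cos\Big(t\log\frac\lambda{\lambda'}\Big).$$
The weights are nonnegative and sum to one.

Suppose that all weights with $\lambda\ne\lambda'$ vanish. Then the measurement $\{\sigma^{-1/2}\Omega_\lambda\sigma^{-1/2}\}$ distinguishes the $\Omega_\lambda$ perfectly, so their supports are orthogonal. The operator $Y$ that equals $\log\lambda$ on $\operatorname{supp}\Omega_\lambda$ then satisfies (3) on $\operatorname{supp}P$, contradicting $b=0$. So some nonzero frequency has positive weight, and (16) proves (17). $\square$
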